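\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\tor}{\mathrm{t}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\free}{k\langle a,b\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

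\title{Corings and the tame--wild dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T15; 16G60; 16E45}

\begin{abstract}
A dichotomy is established for representations of arbitrary finite-dimensional corings over an algebraically closed field, and thus for the corresponding semi-free curved differential graded algebras. Either the number of moduli of representations grows at most linearly, or the coring is wild and this number grows at least quadratically. No grouplike element, flatness, freeness or triangularity is assumed. In its usual form, by contrast, Drozd's dichotomy is shown to fail: for every $m$ there is a finite-dimensional coring with a grouplike element which is not wild and has an $m$-parameter family of indecomposable representations.
\end{abstract}
\maketitle

\section{Introduction}

Roiter set up the correspondence between corings with a grouplike element and semi-free differential graded algebras in order to treat classification problems of linear algebra \cite{Roi}. A coring, or {\em bocs}, has a category of representations, and the problem is to describe its objects up to isomorphism. Brzezi\'nski \cite{Brz} extended the correspondence to all corings with surjective counits by allowing curvature. The central theorem on Roiter's side is due to Drozd \cite{Dro}, \cite{CB1}: a free triangular bocs is either tame, so that its indecomposable representations of each dimension lie in finitely many one-parameter families, or wild, so that their classification contains that of pairs of matrices. Our first aim is to prove a dichotomy that holds without any structural assumption on the coring. Our second aim is to show that, in this generality, one-parameter families have to be given up.

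Drozd's theorem has been carried over to Cohen--Macaulay modules over curve singularities \cite{DG}, derived categories \cite{BeD}, coalgebras \cite{Iov} and a class of bocses with relations which describes modules with standard filtrations \cite{BPS}. These results rest on the reduction algorithm, which requires a triangular system of generators. A general coring has no such system. Drozd's theorem also has a numerical form: a finite-dimensional algebra is not wild if and only if, for each $n$, its $n$-dimensional modules depend on at most $n$ parameters; see \cite{Pen}. It is this form that survives.

The main results are in Sections~4 and~5. Theorem~\ref{thm.main} concerns a coring $C$ which is finitely generated as a bimodule over a finitely generated algebra $A$. If $C$ is not wild, then a family of representations $X_t$, $t\in T$, in which every isomorphism class occurs finitely many times, satisfies
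$$
\dim T\leq \dim \End_C(X_t), \qquad \dim T\leq \dim (P\ot_A X_t),
$$
where $P$ is any faithful comodule. For a finite-dimensional coring one can take $P=C$. Both bounds are attained, and the second gives the gap between linear and quadratic growth. The theorem says something even about modules over an algebra: an $(n+1)$-parameter family of $n$-dimensional modules produces a wild family out of its own infinitesimal thickenings. It applies equally to comodules, contramodules and integrable connections. Theorem~\ref{thm.example} then provides finite-dimensional corings that are neither tame nor wild.

Section~2 contains the definitions, and the method is developed in Section~3. A family is replaced by a coring over its function field. The endomorphism ring of a simple comodule of this coring has a transcendence degree, which we call its rank. Rank at least two forces wildness. If all ranks are one, an indecomposable family has a distinguished parameter. Declaring this parameter a constant lowers the dimension of the comodules needed to generate the torsion of the coring, so the step can be repeated only a bounded number of times. The idea of viewing the generic member of a family as one infinite-dimensional object comes from Crawley-Boevey's generic modules \cite{CB2}. We also use comatrix corings and the structure of cosemisimple corings, due to El Kaoutit and G\'omez-Torrecillas \cite{EG} and going back to Sweedler \cite{Swe}.

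Throughout, $k$ is an algebraically closed field of any characteristic. Algebras are associative unital $k$-algebras, $k$ acts centrally on bimodules, and unadorned tensor products and dimensions of vector spaces are over $k$. Varieties are affine and irreducible. We write $\Delta(c)=\sum c\sw1\ot c\sw2$ for a comultiplication, $\eps$ for a counit and $p\mapsto\sum p\sw0\ot p\sw1$ for a coaction. Comodules are right comodules unless stated otherwise.

\section{Preliminaries on representations of corings}

In this section we fix the language of representations, families and representation type. General facts about corings can be found in \cite{BW}.

\subsection{Representations and faithful comodules}

\begin{definition}[\cite{Roi}]
A {\em representation} of an $A$-coring $C$ is a left $A$-module. Morphisms of representations and their composition are defined by
$$
\Hom_C(X,Y)=\Hom_{A,A}(C,\Hom_k(X,Y)), \qquad (gf)(c)=\sum g(c\sw1)\circ f(c\sw2).
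$$
We say that $C$ is {\em of finite type} if $A$ is a finitely generated algebra and $C$ is a finitely generated bimodule. It is {\em finite-dimensional} if both $A$ and $C$ are.
\end{definition}

\begin{remark}
Suppose that $x\in C$ satisfies $\eps(x)=1$, and let $(T_A(V),d,\gamma)$, $V=\ker\eps$, be the semi-free curved differential graded algebra attached to $(C,x)$ in \cite{Brz}. A morphism $f$ amounts to a linear map $f^0=f(x)$ and a bimodule map $f^1=f|_V$ such that $f^0a-af^0=f^1(da)$. Moreover, $(gf)^0=g^0f^0-(g^1\ot f^1)(\gamma)$. All our results therefore apply to semi-free curved differential graded algebras with $A$ and $V$ finite-dimensional.
\end{remark}

A comodule $P$ defines a functor $P\ot_A-$ from representations to vector spaces. A morphism $f$ acts by $p\ot x\mapsto\sum p\sw0\ot f(p\sw1)(x)$, and this action commutes with all comodule endomorphisms of $P$.

\begin{definition}
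A comodule $P$ is {\em faithful} if it is finitely generated over $A$ and the functor $P\ot_A-$ is faithful on the category of all representations. Once $P$ is chosen, $\dim(P\ot_AX)$ is called the {\em size} of $X$.
\end{definition}

The size of $X$ is at most a constant multiple of $\dim X$.

\begin{example}
If $C$ is finitely generated as a right $A$-module, in particular if it is finite-dimensional, then $C$ is a faithful comodule. Indeed, $f$ is recovered from its action on $C\ot_AX$ by applying the counit.
\end{example}

\begin{example}\label{ex.comatrix}
Let $P$ be a $(\Lambda,A)$-bimodule, finitely generated and projective over $A$, with dual $P^*=\Hom_A(P,A)$. Let $C=P^*\ot_\Lambda P$ be the comatrix coring of \cite{EG}. By the hom-tensor relations,
$$
\Hom_C(X,Y)=\Hom_\Lambda(P\ot_AX,P\ot_AY),
$$
compatibly with composition. Thus $P$ is a faithful comodule.
\end{example}

\subsection{Families and representation type}\label{sub.fam}

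Let $C$ be an $A$-coring of finite type. A {\em family} over an algebra $R$ is an $(A,R)$-bimodule $X$ which is finitely generated and projective over $R$. It determines an $R$-coring $C_X=X^*\ot_AC\ot_AX$, whose comultiplication applies $\Delta$ and inserts a dual basis of $X$ in the middle. The bimodule $C_X$ is finitely generated, and
$$
\Hom_{C_X}(V,V')=\Hom_C(X\ot_RV,X\ot_RV').
$$
If $P$ is a faithful $C$-comodule, then $P\ot_AX$ is a faithful $C_X$-comodule. A family over a variety $T$ is a family over $k[T]$, and its fibres are denoted by $X_t$.

Let $R$ be commutative and let $L\supseteq k$ be an algebraically closed field. The algebra maps $u:R\to L$, or {\em $L$-points}, form an $L$-linear category with
\begin{equation}\label{eq.points}
\Hom(v,u)=\Hom_{R\ot R}(C_X,L),
\end{equation}
where $R\ot R$ acts on $L$ through $(u,v)$. For $R=k[T]$ and $L=k$ this is the category of fibres of $X$. Two points of $T$ are isomorphic if and only if a finite system of polynomial equations has a solution. The coefficients of this system are regular functions on $T\times T$ and do not depend on $L$. By Chevalley's theorem, isomorphism of points is therefore a constructible relation defined over $k$. The same holds for isomorphism between the fibres of two different families.

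\begin{definition}\label{def.type}
A family over a variety is {\em effective} if every isomorphism class of representations occurs only finitely many times among its fibres. The coring $C$ is
\begin{enumerate}
\item[(a)] {\em tame} if, in each dimension, the indecomposable representations are, up to isomorphism, fibres of finitely many families over curves;
\item[(b)] {\em wild} if there is a family $Z$ over the free algebra $\free$ such that, for finite-dimensional $\free$-modules $V$ and $V'$, the representations $Z\ot_{\free}V$ and $Z\ot_{\free}V'$ are isomorphic only if $V\cong V'$.
\end{enumerate}
\end{definition}

Condition (b) says that the classification problem contains that of pairs of matrices up to simultaneous similarity. We do not require $Z$ to preserve indecomposables; idempotents need not even split in the category of representations. For modules over a finite-dimensional algebra this makes no difference, by Drozd's theorem.

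\section{Corings over function fields}\label{sec.field}

This section describes the generic point of a family. Let $\kappa\supseteq k$ be an algebraically closed field, $F$ a finitely generated field extension of $\kappa$, and $\Omega$ an algebraic closure of $F$. The ring $F^e=F\ot_\kappa F$ is a noetherian domain. Throughout the section, $C$ is an $F$-coring on which $\kappa$ acts centrally and which is finitely generated over $F^e$. Bimodules and bicomodules are also $\kappa$-central. The torsion submodule of an $F^e$-module $Y$ is denoted by $\tor Y$.

The $\kappa$-embeddings of $F$ into an algebraically closed field form a category as in \eqref{eq.points}. We call $C$ {\em local} if the finite-dimensional $\Omega$-algebra $\Hom_{F^e}(C,\Omega)$ of endomorphisms of the inclusion $F\subseteq\Omega$ is local. Every point then has a local endomorphism algebra.

\subsection{Simple comodules and their ranks}

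Let
$$
E=\Hom_{F^e}(C,\End_\kappa F)
$$
be the endomorphism ring of the representation $F$. Evaluation at $1$ identifies $E$ with the space of left $F$-linear forms on $C$. Since $F$ is a field, the following facts are available \cite[Section~19]{BW}. Comodules form a full subcategory of $E$-modules, closed under subquotients. Each comodule is the union of its subcomodules of finite dimension over $F$. Finally, $N\mapsto N^*=\Hom_F(N,F)$ is a duality between finite-dimensional right and left comodules.

For a finite-dimensional comodule $N$, let $\cf(N)$ be the image of the bicomodule map
$$
N^*\ot_\kappa N\to C,\qquad \chi\ot n\mapsto\sum\chi(n\sw0)\,n\sw1 .
$$
An element of $E$ annihilates $N$ exactly when it vanishes on $\cf(N)$. Hence $E$ acts faithfully on $N$ if and only if $\cf(N)=C$. Put
$$
C^{[w]}=\sum_{\dim_FN\leq w}\cf(N).
$$
These sub-bicomodules exhaust $C$, and $C^{[0]}=0$. As $C$ is noetherian, $C=\cf(N)$ for some $N$. Every simple comodule embeds in $C$ and is therefore a composition factor of any such $N$.

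Let $U$ be the direct sum of the finitely many simple comodules, one of each kind. Write $D$ for its endomorphism ring and $C_0=\cf(U)$. Then
\begin{equation}\label{eq.corad}
C_0\cong U^*\ot_DU;
\end{equation}
see \cite{EG}. Indeed, the left $F$-dual of $U^*\ot_DU$ is $\End_D(U)$, and the image of $E$ in it is dense by Jacobson's density theorem. So the map $U^*\ot_DU\to C$ is injective. The socle of a comodule $Y$ is the kernel of the map $Y\to Y\ot_F(C/C_0)$ induced by the coaction, and similarly for left comodules.

The endomorphism ring of a simple comodule $S$ is a division subring of a matrix algebra over $F$. It satisfies a polynomial identity, so by Kaplansky's theorem it is finite over its centre $Z$. The field $Z$ embeds in a residue field of the finite commutative $F$-algebra $F[Z]\subseteq\End_F(S)$, and hence is finitely generated over $\kappa$.

\begin{definition}
The {\em rank} of $S$ is the transcendence degree of $Z$ over $\kappa$. We say that $C$ is {\em of rank one} if $C\neq0$ and all its simple comodules have rank one.
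\end{definition}

\begin{lemma}\label{lem.zero}
If $C$ is local and has a simple comodule of rank zero, then any two $\kappa$-embeddings $F\to\Omega$ are isomorphic points.
\end{lemma}
\begin{proof}
The endomorphism ring of such a comodule $S$ is $\kappa$, so $S^*\ot_\kappa S$ embeds in $C$ by \eqref{eq.corad}. Call two points $u,v:F\to L$ independent if $(u,v):F^e\to L$ is injective. In this case $L$ is an injective $F^e$-module. Every linear map $S\ot_vL\to S\ot_uL$ is therefore induced by a morphism $v\to u$, and likewise in the opposite direction. Choose morphisms inducing mutually inverse maps. Their composites are not nilpotent, so they are invertible, and $u\cong v$.

Two arbitrary $\Omega$-points are both independent of a third point with values in a larger algebraically closed field. They are thus isomorphic over that field, and hence over $\Omega$ by the Nullstellensatz.
\end{proof}

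\subsection{Corings of rank one}

In this subsection $C$ is of rank one. By Tsen's theorem, $D$ is then a product of function fields of curves over $\kappa$. Consequently $D^e=D\ot_\kappa D$ is a finite product of Dedekind domains. A bicomodule will be called {\em elementary} if it is semisimple both as a left and as a right comodule.

\begin{lemma}\label{lem.layers}
\begin{enumerate}
\item Every elementary bicomodule $Y$ is isomorphic to $U^*\ot_DW\ot_DU$ for a $D^e$-module $W$. If $Y$ is finitely generated and torsion-free over $F^e$, then it is projective. If $Y$ is finitely generated and torsion over $F^e$, then so is $W$ over $D^e$.
\item $\tor C$ is a sub-bicomodule containing $C_0$, and $C/\tor C$ is a projective $F^e$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $Y$ is right semisimple, $Y\cong Y'\ot_DU$, where $Y'$ is the space of right comodule maps $U\to Y$. This is a left subcomodule of $Y\ot_FU^*$, hence semisimple, and $D$ acts on it by comodule endomorphisms. Therefore $Y'\cong U^*\ot_DW$ for a $D$-bimodule $W$.

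We can now write $Y=Q\ot_{D^e}W$, where $Q=U^*\ot_\kappa U$ is faithfully flat over $D^e$ and free of finite rank over $F^e$. A non-zero-divisor $h\in D^e$ acts injectively on $Q$, so $Q/hQ$ is torsion over $F^e$. Thus $Q\ot_{D^e}-$ takes torsion modules to torsion modules. Torsion-free $D^e$-modules are flat, and it takes them to flat $F^e$-modules. Apply these two observations to the torsion submodule of $W$ and to the quotient by it. They show that $Y$ is flat if it is torsion-free, and that $W$ is torsion if $Y$ is. By faithful flatness, $W$ is noetherian if $Y$ is.

(2) Let $Y$ be a finitely generated torsion-free $F^e$-module and $M$ any bimodule. Then $Y\ot_FM$ and $M\ot_FY$ are torsion-free. To see this, embed $Y$ in a free module and note that $F^e\ot_FM=F\ot_\kappa M$ and $M\ot_FF^e=M\ot_\kappa F$ are free over $F^e$.

It follows that $\Delta$ induces zero maps from $\tor C$ to $(C/\tor C)\ot_FC$ and to $C\ot_F(C/\tor C)$. So $\tor C$ is a sub-bicomodule. It contains $C_0=Q\ot_{D^e}D$, since $D$ is torsion over $D^e$.

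Now let $Y\neq0$ be a finitely generated torsion-free bicomodule. Its right socle $Y'$ is a non-zero sub-bicomodule, and $Y/Y'$ is torsion-free because it embeds in $Y\ot_F(C/C_0)$. In the same way the left socle $Y''$ of $Y'$ is non-zero and $Y'/Y''$ is torsion-free. The bicomodule $Y''$ is elementary, hence projective by (1), and $Y/Y''$ is again torsion-free. By noetherian induction $Y$ is projective. This applies to $C/\tor C$.
\end{proof}

The next lemma extracts a single parameter from an indecomposable family.

\begin{lemma}\label{lem.one}
Let $C$ be local and of rank one. There is an algebraically closed subfield $\kappa'\subseteq\Omega$, of transcendence degree one over $\kappa$, which contains the eigenvalues of all elements of $D$ acting on $U_\Omega=U\ot_F\Omega$.
\end{lemma}
\begin{proof}
Choose $z\in D$ all of whose components are transcendental over $\kappa$. Then $D$ is finite over the field $\kappa(z)$, and the eigenvalues of $z$ are transcendental over $\kappa$. Let $\kappa'$ be the algebraic closure of the field generated over $\kappa$ by one of them. It suffices to show that $\kappa'$ contains the other eigenvalues of $z$. Let $e\in\End_D(U_\Omega)$ be the projection onto the sum of those generalised eigenspaces of $z$ whose eigenvalues lie in $\kappa'$. It is non-zero and commutes with $\Omega$. We must show that $e=1$.

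For an $F^e$-module $B$ put $B^\vee=\Hom_{F^e}(B,\End_\kappa\Omega)$. This functor is exact, since $\End_\kappa\Omega$ is injective over $\Omega^e=\Omega\ot_\kappa\Omega$, which is flat over $F^e$. The elements of the $\Omega$-bimodule $B^\vee$ that commute with $\Omega$ form $\Hom_{F^e}(B,\Omega)$. Choose a chain of sub-bicomodules
$$
C_0=B_0\subseteq B_1\subseteq\dots\subseteq B_s=\tor C
$$
with elementary quotients. Each $B_i$ is a subcoring, so $B_i^\vee$ is a ring, and $B_0^\vee=\End_D(U_\Omega)$. By Lemma~\ref{lem.layers}, the kernel of the surjection $B_i^\vee\to B_{i-1}^\vee$ has the form
$$
J=\Hom_{D^e}(W,\End_\kappa U_\Omega),
$$
with $W$ finitely generated and torsion. The ring $B_i^\vee$ acts on both sides of $J$ through $\End_D(U_\Omega)$. In particular $J^2=0$.

The module $W$ is annihilated by $h(z\ot1,1\ot z)$ for a non-zero polynomial $h$ over $\kappa$. Consider the part of $J$ with values in the maps from the generalised $\mu$-eigenspace of $z$ to the generalised $\lambda$-eigenspace. On it, $h(z\ot1,1\ot z)$ and $h(\lambda\ot1,1\ot\mu)$ differ by a nilpotent operator, so it is annihilated by a power of the latter. If exactly one of $\lambda,\mu$ lies in $\kappa'$, they are algebraically independent over $\kappa$, and $h(\lambda,\mu)\neq0$. Hence
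$$
J'=eJ(1-e)\oplus(1-e)Je
$$
is annihilated by an element of $\Omega^e$ which acts invertibly on $\Omega$. Thus $\Ext^1_{\Omega^e}(\Omega,J')=0$, that is, every $\kappa$-linear derivation $\Omega\to J'$ is inner.

Suppose that $e$ has been lifted to an idempotent of $B_{i-1}^\vee$ commuting with $\Omega$, and lift this further to an idempotent $\tilde e\in B_i^\vee$. The derivation $\omega\mapsto[\omega,\tilde e]$ takes values in $J'$, so it equals $\omega\mapsto[\omega,j]$ for some $j\in J'$. Then $\tilde e-j$ is an idempotent commuting with $\Omega$. By induction, $e$ lifts to an idempotent of $\Hom_{F^e}(\tor C,\Omega)$. This algebra is a quotient of the local algebra $\Hom_{F^e}(C,\Omega)$, because $\tor C$ is a direct summand of the $F^e$-module $C$. Therefore $e=1$.
\end{proof}

\subsection{Enlarging the field of constants}

Let $\kappa'$ be an algebraically closed field between $\kappa$ and $\Omega$. Put $F'=F\kappa'\subseteq\Omega$ and $F'^e=F'\ot_{\kappa'}F'$, and for an $F^e$-module $Y$ write
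$$
Y_{\kappa'}=Y\ot_{F^e}F'^e.
$$
Then $C_{\kappa'}$ is an $F'$-coring satisfying the assumptions of this section over $\kappa'$. It has the same morphisms as $C$ between $\kappa'$-embeddings of $F'$, so it is local if $C$ is. A $C$-comodule $N$ gives a $C_{\kappa'}$-comodule $N\ot_FF'$. Hence $C^{[w]}$ maps into $(C_{\kappa'})^{[w]}$.

If $C$ is of rank one, put $\tau(C)=\dim_F(\tor C\ot_{F^e}F)$. The counit does not vanish on $C_0$, and $\tor C$ is a direct summand of $C$. Therefore
\begin{equation}\label{eq.tau}
1\leq\tau(C)\leq\dim_\Omega\Hom_{F^e}(C,\Omega).
\end{equation}

\begin{proposition}\label{prop.step}
Let $C$ be local and of rank one. Take $\kappa'$ as in Lemma~\ref{lem.one} and put $C'=C_{\kappa'}$.
\begin{enumerate}
\item If $\tor C\subseteq C^{[w]}$, then $\tor C'\subseteq C'^{[w-1]}$.
\item If $C'$ is of rank one, then $\tau(C')<\tau(C)$.
\end{enumerate}
\end{proposition}
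\begin{proof}
We show first that $Y_{\kappa'}$ is a free $F'^e$-module for every elementary bicomodule $Y=U^*\ot_DW\ot_DU$. The ring $D\ot_\kappa F'$ is a product of Dedekind domains or fields. So $U\ot_FF'$ is a direct sum of modules $(D\ot_\kappa F')/\fm^n$ with $\fm$ maximal. By the choice of $\kappa'$, each of these ideals $\fm$ is extended from $D\ot_\kappa\kappa'$. Hence $U\ot_FF'\cong U_0\ot_{\kappa'}F'$ for a $D\ot_\kappa\kappa'$-module $U_0$. Writing $U_0^*$ for the $\kappa'$-dual, we obtain
$$
Y_{\kappa'}\cong\big((U_0^*\ot_{\kappa'}U_0)\ot_{D^e}W\big)\ot_{\kappa'}F'^e,
$$
which is free.

By Lemma~\ref{lem.layers}(2), $C'$ is the direct sum of $(\tor C)_{\kappa'}$ and a projective module. Thus $\tor C'\subseteq(\tor C)_{\kappa'}$.

(1) The bicomodule $C^{[w]}/C^{[w-1]}$ is elementary. Indeed, let $N$ be a comodule of dimension $w$, with a maximal subcomodule $N_1$ and a simple subcomodule $N_2$. Both $N^*\ot_\kappa N_1$ and $(N/N_2)^*\ot_\kappa N$ map into $C^{[w-1]}$. So the image of $\cf(N)$ in $C/C^{[w-1]}$ is a quotient of the elementary bicomodule $N_2^*\ot_\kappa(N/N_1)$.

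Put $B=\tor C\cap C^{[w-1]}$. Then $Y=\tor C/B$ is elementary as well, and in the exact sequence
$$
B_{\kappa'}\to(\tor C)_{\kappa'}\to Y_{\kappa'}\to0
$$
the module $Y_{\kappa'}$ is free. Hence $\tor C'$ lies in the image of $B_{\kappa'}$, which lies in $C'^{[w-1]}$.

(2) The module $(C_0)_{\kappa'}$ is free, and it is non-zero since the counit maps it onto $F'$. So the kernel of $F^e\to F'^e$ belongs to the support of $C_0$, and hence to that of $\tor C$. This means that $(\tor C)_{\kappa'}$ is not torsion. By Lemma~\ref{lem.layers}(2) applied to $C'$, it is the direct sum of $\tor C'$ and a non-zero projective module. Tensoring with $F'$ over $F'^e$ gives the inequality.
\end{proof}

\begin{corollary}\label{cor.tower}
Let $C$ be local, with $C=C^{[w]}$ and $q=\dim_\Omega\Hom_{F^e}(C,\Omega)$. Suppose that none of the corings $C_{\kappa'}$, for algebraically closed $\kappa'$ between $\kappa$ and $\Omega$, has a simple comodule of rank at least two. Then there is such a field $\kappa'$, of transcendence degree at most $\min(w,q)$ over $\kappa$, for which all $\kappa'$-embeddings $F\kappa'\to\Omega$ are isomorphic points.
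\end{corollary}
\begin{proof}
Put $\kappa_0=\kappa$. As long as $C_{\kappa_i}$ is of rank one, let $\kappa_{i+1}$ be the field that Lemma~\ref{lem.one} assigns to it. If $C_{\kappa_0},\dots,C_{\kappa_i}$ are all of rank one, Proposition~\ref{prop.step} and \eqref{eq.tau} give
$$
0\neq\tor(C_{\kappa_i})\subseteq(C_{\kappa_i})^{[w-i]},\qquad 1\leq\tau(C_{\kappa_i})\leq q-i.
$$
Hence the process stops at some $i\leq\min(w,q)$. At this stage there is a simple comodule of rank zero, and Lemma~\ref{lem.zero} applies.
\end{proof}

\section{The dichotomy}

We return to corings of finite type over $k$ and prove the following theorem.

\begin{theorem}\label{thm.main}
Let $C$ be an $A$-coring of finite type which is not wild, and let $X$ be an effective family over a variety $T$. Then, for every $t\in T$,
\begin{enumerate}
\item $\dim T\leq\dim\End_C(X_t)$;
\item $\dim T\leq\dim(P\ot_AX_t)$ for every faithful comodule $P$.
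\end{enumerate}
\end{theorem}

\subsection{From rank two to wildness}

\begin{lemma}\label{lem.wild}
Let $R$ be a commutative algebra and $U$ an $R[x,y]$-module which is finitely generated over $R$. Let $\fn\subset k[x,y]$ be a maximal ideal such that, for all $N\geq1$, the module $U/\fn^NU$ is free of the same finite rank $r>0$ over $k[x,y]/\fn^N$. Then there is a family $Y$ of $R$-modules over $\free$ such that the $k[x,y]$-module $U\ot_RY\ot_{\free}V$ determines the finite-dimensional module $V$ up to isomorphism.
\end{lemma}
\begin{proof}
Let $\fa_N\subseteq R$ be the annihilator of $U/\fn^NU$, and put $H_N=\fn^N/\fn^{N+1}$. Elements of $\fa_N$ induce maps
$$
k^r=U/\fn U\to\fn^NU/\fn^{N+1}U=H_N\ot k^r.
$$
This embeds $\fa_N/\fa_{N+1}$ in the space $H_N\ot M_r(k)$ of matrices with entries in $H_N$.

If $U$ has $g$ generators over $R$, then $g\dim(R/\fa_N)\geq rN(N+1)/2$. So the dimensions of the $\fa_N/\fa_{N+1}$ are unbounded. These are modules over the fixed finite-dimensional algebra $R/\fa_1$, and hence the dimensions of their socles are unbounded too. Put $s=2r^2+1$. We can choose $N\geq1$ and a subspace $W\subseteq\fa_N/\fa_{N+1}$, annihilated by a maximal ideal of $R$, with $\dim W>s(r^2+r^4)$.

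For $\lambda\in H_N^*$ and $w\in W$, let $\lambda(w)\in M_r(k)$ be obtained by applying $\lambda$ to the entries of $w$. There exist $w_1,\dots,w_s$ and $\lambda_1,\dots,\lambda_s$ such that
$$
\lambda_i(w_j)=0\quad(i\neq j),\qquad G_i:=\lambda_i(w_i)\neq0.
$$
Indeed, suppose that $i<s$ pairs have been chosen, and let $H\subseteq H_N$ be spanned by the entries of $w_1,\dots,w_i$. The common kernel of $\lambda_1,\dots,\lambda_i$ has codimension at most $ir^2$ in $W$, while $H\ot M_r(k)$ has dimension at most $ir^4$. Take $w_{i+1}$ in the former space but not in the latter. Then take $\lambda_{i+1}$ vanishing on $H$ but not on $w_{i+1}$.

Choose a basis $(G_i)_{i\in I_0}$ of the span of all the $G_i$, then a basis $(G_i)_{i\in I_1}$ of the span of the remaining ones. At least one index is left over. Let $I_2$ consist of one such index, and call the corresponding matrix $G$. For $j=0,1,2$ we can write $G=\sum_{i\in I_j}c_iG_i$. Setting $f_j=\sum_{i\in I_j}c_iw_i$ and $\ell_j=\sum_{i\in I_j}\lambda_i$, we obtain
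\begin{equation}\label{eq.dual}
\ell_i(f_j)=\delta_{ij}G,\qquad G\neq0.
\end{equation}

Write $(a_0,a_1,a_2)=(1,a,b)$, and for a $\free$-module $V$ define
$$
Y(V)=\big((R/\fa_{N+1})\ot V\big)\Big/\Big\{\sum_jf_j\ot a_jv\;\Big|\;v\in V\Big\}.
$$
The subspace factored out is an $R$-submodule, as $R$ acts on $W$ by scalars. The $f_j$ are linearly independent and $a_0=1$. Hence $Y=Y(\free)$ is free of finite rank over $\free$, and $Y(V)=Y\ot_{\free}V$.

The reduction of $U\ot_RY(V)$ modulo $\fn^{N+1}$ is the quotient of the free $k[x,y]/\fn^{N+1}$-module on $k^r\ot V$ by the image of
$$
\theta_V=\sum_jf_j\ot a_j:\;k^r\ot V\to H_N\ot k^r\ot V.
$$
An isomorphism between these reductions for $V$ and $V'$ lifts to their projective covers. It thus gives a bijection $\alpha:k^r\ot V\to k^r\ot V'$ such that $(1\ot\alpha)\theta_V$ and $\theta_{V'}$ have the same image. Their domains have equal dimensions, so $(1\ot\alpha)\theta_V=\theta_{V'}\beta$ for a bijection $\beta$. By \eqref{eq.dual},
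$$
\alpha\,(G\ot a_j)=(G\ot a_j)\,\beta,\qquad j=0,1,2.
$$
Regard both triples $(G\ot a_j)_j$ as representations of the quiver with three parallel arrows. Each is the sum of $\operatorname{rank}G$ copies of the triple $(1,a,b)$ and a triple of zero maps. By the Krull--Schmidt theorem the triples $(1,a,b)$ on $V$ and on $V'$ are isomorphic. This means that $V\cong V'$.
\end{proof}

For a family $X$ over $T$ and a finite extension $F$ of $k(T)$, write $C_F$ for the $F$-coring of the family $X\ot_{k[T]}F$. It satisfies the assumptions of Section~\ref{sec.field} over $k$.

\begin{proposition}\label{prop.wild}
Suppose that $(C_F)_\kappa$ has a simple comodule of rank at least two, for some algebraically closed field $\kappa$ between $k$ and $\Omega$. Then $C$ is wild.
\end{proposition}
\begin{proof}
Such a comodule has commuting endomorphisms $x,y$ which are algebraically independent over $\kappa$. In a basis, the coaction is a matrix over $(C_F)_\kappa$, and $x,y$ are matrices over $F\kappa$. The comodule axioms and the colinearity of $x,y$ are finitely many equations on their entries. We can therefore find finitely generated algebras $B\subseteq\kappa$ and $R\subseteq F\kappa$, with $R$ containing $B$ and $k[T]$, over which all these data are defined. This gives a comodule $U$, free of finite rank over $R$, of the $R$-coring
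$$
C_X\ot_{k[T]\ot k[T]}(R\ot_BR).
$$
It has commuting endomorphisms $x,y$, and $B[x,y]$ acts on it faithfully.

The support of $U$ in $\Spec R[x,y]$ is finite over $\Spec R$ and dominates $\Spec B[x,y]$. Hence it contains an irreducible surface which lies over a closed point of $\Spec B$ and dominates $\Spec k[x,y]$. Let $\bar R$ be the coordinate ring of the image of this surface in $\Spec R$, and put $\bar U=U\ot_R\bar R$. The support of $\bar U$ has dimension two and dominates the plane. So $\bar U\ot_{k[x,y]}k(x,y)$ is non-zero and finite-dimensional over $k(x,y)$. By generic freeness, $\bar U$ satisfies the assumptions of Lemma~\ref{lem.wild} for a general maximal ideal $\fn$. Let $Y$ be the resulting family of $\bar R$-modules, and put $Z=X\ot_{k[T]}Y$.

The image of $B$ in $\bar R$ is $k$, so $\bar R\ot_B\bar R=\bar R\ot\bar R$. Thus $\bar U$ is a comodule of the coring of the family $X\ot_{k[T]}\bar R$. An isomorphism of representations $Z\ot_{\free}V\cong Z\ot_{\free}V'$ therefore induces an isomorphism $\bar U\ot_{\bar R}Y(V)\cong\bar U\ot_{\bar R}Y(V')$ commuting with $x$ and $y$. It follows that $V\cong V'$.
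\end{proof}

\subsection{Counting the parameters}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\Omega$ be an algebraic closure of $k(T)$. Choose a finite extension $F$ of $k(T)$ such that the algebra $\Hom_{F\ot F}(C_F,F)$ contains orthogonal idempotents $e_1,\dots,e_s$ with sum $1$ which remain primitive over $\Omega$. Let $N$ be a finite-dimensional $C_F$-comodule with $\cf(N)=C_F$. For part (2) we take $N=P\ot_AX\ot_{k[T]}F$, which is allowed since $P$ is faithful.

Each $e=e_j$ determines a corner coring $C(e)$. As a bimodule it is the image of the projection
$$
\pi:C_F\to C_F,\qquad c\mapsto\sum e(c\sw1)\,c\sw2\,e(c\sw3).
$$
Its comultiplication is $(\pi\ot\pi)\Delta$ and its counit is $e$. Its spaces of morphisms are those of $C_F$ multiplied by $e$ on both sides. In particular $C(e)$ is local, and its dual ring is $eEe$, where $E$ is that of $C_F$. This ring acts faithfully on the $C(e)$-comodule $eN$, so $C(e)=\cf(eN)$.

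Corners commute with enlarging the field of constants. For any $\kappa$, a simple $C(e)_\kappa$-comodule is a composition factor of $eN\ot_FF\kappa$. Recall that multiplication by an idempotent sends a simple module over a ring either to zero or to a simple module over the corner ring with the same endomorphism ring. So every simple $C(e)_\kappa$-comodule has the form $eS$, where $S$ is a simple $(C_F)_\kappa$-comodule of the same rank. By Proposition~\ref{prop.wild} this rank is at most one.

Corollary~\ref{cor.tower} now assigns a field $\kappa_j\subseteq\Omega$ to each $C(e_j)$. Let $\kappa$ be the algebraic closure of their compositum. Its transcendence degree over $k$ is at most
$$
\sum_j\dim_Fe_jN=\dim_FN,
$$
and also at most
$$
\sum_j\dim_\Omega\Hom_{F\ot F}(C(e_j),\Omega)\leq\dim_\Omega\Hom_{F\ot F}(C_F,\Omega).
$$
The dimension of the fibres of a finitely generated module is smallest at the generic point. Hence the second number is at most $\dim\End_C(X_t)$ and, in part (2), the first is at most $\dim(P\ot_AX_t)$.

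It remains to show that $k[T]\subseteq\kappa$. Let $u:k[T]\to\Omega$ be the inclusion and let $\sigma$ be a $\kappa$-automorphism of $\Omega$. For each $j$, the summands of the points $u$ and $\sigma u$ cut out by $e_j$ are isomorphic, by the choice of $\kappa_j$. Therefore $u\cong\sigma u$. If $k[T]\not\subseteq\kappa$, there are infinitely many distinct points $\sigma u$. However, isomorphism is a constructible relation defined over $k$ whose classes of $k$-points are finite, so its classes of $\Omega$-points are finite too. This completes the proof.
\end{proof}

Both bounds are attained by the $n$-parameter family of diagonal $n\times n$ matrices with distinct eigenvalues, for $P=C=A=k[x]$. By part (1), in any coring of finite type that is not wild, the representations with only scalar endomorphisms depend on at most one parameter.

\begin{corollary}\label{cor.gap}
Let $C$ be a coring of finite type with a faithful comodule, for example any finite-dimensional coring. Let $\mu(n)$ be the supremum of the dimensions of the varieties carrying an effective family of representations of size at most $n$. Exactly one of the following holds:
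\begin{enumerate}
\item[(a)] $C$ is not wild, and $\mu(n)\leq n$ for all $n$;
\item[(b)] $C$ is wild, and there is $c>0$ such that $\mu(n)\geq cn^2$ for all large $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $C$ is not wild, use Theorem~\ref{thm.main}(2). Otherwise let $Z$ be as in Definition~\ref{def.type}(b). Consider the pairs of $r\times r$ matrices in which $a$ is a fixed diagonal matrix with distinct eigenvalues and $b_{1j}=1$ for $j>1$. They are pairwise non-isomorphic and depend on $r^2-r+1$ parameters. Tensoring with $Z$ gives an effective family whose fibres have size at most a constant multiple of $r$.
\end{proof}

The wild family is always obtained from the given one by tensoring with finite-dimensional $k[T]$-modules. This operation preserves structures such as coactions and integrable connections, which leads to the next statement. In it, a family of structures of rank $n$ is a projective $k[T]$-module $M$ of rank $n$ on which the structure is given by $k[T]$-linear maps.

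\begin{corollary}\label{cor.structures}
Let $M$ be an effective family of rank $n$ over a variety $T$ with $\dim T>n$, consisting of
\begin{enumerate}
\item[(a)] modules over any algebra, or
\item[(b)] comodules or contramodules over a finite-dimensional coring, or
\item[(c)] integrable connections $M\to M\ot_{A^0}A^1$ over a curved differential graded algebra $A^\bullet$ with finite-dimensional components.
\end{enumerate}
Then these structures admit a family over $\free$ that reflects isomorphism as in Definition~\ref{def.type}(b). In case (a) it can be taken of the form $M\ot_{k[T]}Y$.
\end{corollary}
\begin{proof}
For modules over $\Lambda$, apply Theorem~\ref{thm.main}(2) to the $k[T]$-coring $M^*\ot_\Lambda M$ of Example~\ref{ex.comatrix}, with $X=k[T]$ and $P=M$.

For comodules over a $B$-coring $G$, shrink $T$ so that $M\ot_BG$ is projective over $k[T]$. Let $\Lambda$ be the algebra of operators on $M'=M\oplus(M\ot_BG)$ generated by the two projections, the action of $B$ on $M$, the coaction and the maps $m\mapsto m\ot g$, $g\in G$. The $\Lambda$-maps between modules $M'\ot_{k[T]}V$ are exactly the maps $f\oplus(f\ot G)$ with $f$ a comodule map. So the summand $M$ is a faithful comodule of the comatrix coring of $M'$, and the theorem applies again. Connections are treated in the same way, with $A^1$ in place of $G$. Finally, finite-dimensional contramodules are the linear duals of left comodules, to which the symmetric argument applies.
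\end{proof}

\section{Corings that are neither tame nor wild}

For a finite-dimensional algebra, linear growth of the number of parameters implies tameness. In this section we show that for finite-dimensional corings it does not.

Let $K$ be the Kronecker algebra, whose modules are pairs of linear maps $V\rightrightarrows V'$. Its indecomposable modules of each dimension lie in finitely many families of dimension at most one. For $t\in k$, let $K_t$ be the module given by the maps $1,t:k\rightrightarrows k$. Put $A_m=K^{\ot m}$. By a {\em product module} we mean an $A_m$-module $X_1\ot\dots\ot X_m$, where the $X_i$ are indecomposable finite-dimensional $K$-modules. For $t\in k^m$ write $X_t=K_{t_1}\ot\dots\ot K_{t_m}$.

\begin{theorem}\label{thm.example}
For every $m\geq1$ there is a finite-dimensional $A_m$-coring with a grouplike element such that
\begin{enumerate}
\item every finite-dimensional representation is isomorphic to a direct sum of product modules with local endomorphism algebras;
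\item the representations $X_t$, $t\in k^m$, have local endomorphism algebras and are pairwise non-isomorphic.
\end{enumerate}
For $m\geq2$ this coring is neither tame nor wild.
\end{theorem}

The construction uses the trace form on a module category, which is familiar from the work of Benson and Carlson \cite{BC}. Let $\Lambda$ be an algebra generated by $\lambda_1,\dots,\lambda_d$. Call a map $f:M\to M'$ of finite-dimensional $\Lambda$-modules {\em negligible} if $\tr(gf)=0$ for all $\Lambda$-maps $g:M'\to M$. Negligible maps form an ideal, and they have two descriptions.

First, $\Hom_\Lambda(M',M)$ is the common kernel of the commutators with the $\lambda_j$. By linear duality, $f$ is negligible if and only if
\begin{equation}\label{eq.negl}
f=\sum_j(\lambda_ju_j-u_j\lambda_j)\qquad\mbox{for some }u_j\in\Hom_k(M,M').
\end{equation}

Second, write $M=\bigoplus N\ot V_N$ and $M'=\bigoplus N\ot V'_N$, where $N$ runs through the indecomposable modules. Maps in the radical of the module category are negligible, since nilpotent operators have trace zero. The trace of $1\ot\varphi$ on $N\ot V_N$ is $\dim N\cdot\tr\varphi$. Hence
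\begin{equation}\label{eq.ss}
\Hom_\Lambda(M,M')/\{\mbox{negligible maps}\}\cong\bigoplus_{\dim N\neq0\text{ in }k}\Hom_k(V_N,V'_N),
\end{equation}
compatibly with composition.

\begin{lemma}\label{lem.gamma}
There is an exact functor $\Gamma$ from diagrams $y_0,y_1:M\rightrightarrows M'$ of $\Lambda$-modules to representations of a finite quiver with the following properties. Each vertex space is a finite sum of copies of $M$ and $M'$, and both $M$ and $M'$ occur as vertex spaces. For finite-dimensional diagrams $y$ and $\tilde y$, restriction to these two vertices maps $\Hom(\Gamma y,\Gamma\tilde y)$ onto the space of pairs $(f,f')$ of $\Lambda$-maps for which $f'y_0-\tilde y_0f$ and $f'y_1-\tilde y_1f$ are negligible. The kernel of this restriction is an ideal of square zero.
\end{lemma}
\begin{proof}
For $i=0,1$ and $1\leq j\leq d$, take the vertex spaces
$$
M,\quad M',\quad E_{ij}=M\oplus M',\quad E_i^+=M\oplus M'^{\,d},\quad E_i^-=M^d\oplus M'.
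$$
The arrows are:
\begin{enumerate}
\item[(a)] the loops $\lambda_j$ at $M$ and at $M'$;
\item[(b)] the inclusions $M'\to E_{ij}$ and the projections $E_{ij}\to M$;
\item[(c)] the projections $E_i^+\to E_{ij}$ which keep $M$ and the $j$-th copy of $M'$;
\item[(d)] the inclusions $E_{ij}\to E_i^-$ onto the $j$-th copy of $M$ and onto $M'$;
\item[(e)] the maps $E_i^+\to E_i^-$, $\;(v,(v'_j)_j)\mapsto\big((\lambda_jv)_j,\;y_iv+\sum_j\lambda_jv'_j\big)$.
\end{enumerate}
Commuting with (a) means that the components $f,f'$ at $M,M'$ are $\Lambda$-linear. Commuting with (b) means that the component at $E_{ij}$ is $(v,v')\mapsto(fv,u_{ij}v+f'v')$ for a linear map $u_{ij}$. The arrows (c) and (d) determine the components at $E_i^\pm$ and impose no condition. The arrows (e) then give the equations
$$
f'y_i-\tilde y_if=\sum_j(\lambda_ju_{ij}-u_{ij}\lambda_j),\qquad i=0,1.
$$
The assertions follow from \eqref{eq.negl}.
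\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.example}]
We construct by induction a finitely generated projective right $A_m$-module $P_m$ and a subalgebra $\Lambda_m\subseteq\End_{A_m}(P_m)$ whose comatrix coring satisfies (1) and (2). By Example~\ref{ex.comatrix}, these are statements about the functor $\Theta_m=P_m\ot_{A_m}-$ with values in $\Lambda_m$-modules. We also require that
\begin{enumerate}
\item[(3)] for each of the $2^m$ vertex idempotents $\eta\in A_m$ there is an idempotent $\iota\in\Lambda_m$ with $\iota P_m\cong\eta A_m$.
\end{enumerate}
For $m=1$ take $P_1=\Lambda_1=K$.

Suppose that $P_m$ and $\Lambda_m$ are given. We may assume that $\dim\Theta_m(X_t)$, which does not depend on $t$, is non-zero in $k$. If it is not, take $\iota$ as in (3) and compose $\Theta_m$ with the Morita equivalence $M\mapsto M\oplus\iota M$. This preserves (1)--(3) and raises the dimension by one.

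An $A_{m+1}$-module is a diagram $X\rightrightarrows X'$ of $A_m$-modules. Define
$$
\Theta_{m+1}(X\rightrightarrows X')=\Gamma(\Theta_mX\rightrightarrows\Theta_mX'),
$$
using Lemma~\ref{lem.gamma} for $\Lambda=\Lambda_m$. This functor is given by a finitely generated projective $A_{m+1}$-module $P_{m+1}$. Let $\Lambda_{m+1}$ be the image of the path algebra of the quiver in its endomorphism ring. Property (3) persists, because $\Lambda_m$ acts through the loops on the vertex spaces $\Theta_mX$ and $\Theta_mX'$.

To prove (1), decompose $\Theta_mX=\bigoplus N\ot V_N$ and $\Theta_mX'=\bigoplus N\ot V'_N$. By induction each indecomposable $N$ that occurs is $\Theta_m(X_N)$ for a product module $X_N$. By Lemma~\ref{lem.gamma}, changing the two maps of a diagram by negligible maps does not change the isomorphism class of its image under $\Gamma$. In view of \eqref{eq.ss}, we may thus replace our diagram by a direct sum of diagrams $N\ot L$, where $L$ is an indecomposable $K$-module. If $\dim N=0$ in $k$, the maps can be taken to be zero on that component, so that $L$ is simple. Now
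$$
\Gamma(N\ot L)=\Theta_{m+1}(X_N\ot L).
$$
If $L$ is simple, the endomorphism algebra of this module is $\End_\Lambda(N)$. If $\dim N\neq0$ in $k$, it maps onto $\End_K(L)$ with nilpotent kernel, by Lemma~\ref{lem.gamma} and \eqref{eq.ss}. In both cases it is local, which proves (1).

Finally, an isomorphism $\Gamma(N\ot L)\cong\Gamma(\tilde N\ot\tilde L)$ forces $N\cong\tilde N$. If $\dim N\neq0$ in $k$, it also forces $L\cong\tilde L$, by \eqref{eq.ss}. Taking $N=\Theta_m(X_t)$ and $L=K_{t_{m+1}}$ gives (2) and completes the induction.

The coring $P_m^*\ot_{\Lambda_m}P_m$ is finite-dimensional. Each $\iota P_m$ is a direct summand of the comodule $P_m$, so by (3) the right module $A_m$ carries a coaction. The image of $1$ under this coaction is a grouplike element.

By (1), the representations of size at most $n$ occur in finitely many families over varieties of dimension at most $mn$. Since isomorphism is a constructible relation, $\mu(n)\leq mn$. The coring is therefore not wild, by Corollary~\ref{cor.gap}. Constructibility also shows that the effective family in (2) cannot be covered by finitely many families over curves if $m\geq2$. So in this case the coring is not tame.
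\end{proof}

\begin{remark}
In characteristic zero the same proof shows that the product modules form a complete list, without repetitions, of the indecomposable representations. In any characteristic the corings of Theorem~\ref{thm.example} have grouplike elements, so they correspond to ordinary semi-free differential graded algebras. The failure of Drozd's dichotomy is thus not caused by curvature.

The size of $X_t$ grows at least exponentially with $m$, while Theorem~\ref{thm.main} requires only that it be at least $m$. The bound $\mu(n)\leq n$ is optimal for arbitrary families, but we have not determined the optimal bound for families of indecomposable representations of a coring that is not wild.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPS} R.~Bautista, E.~P\'erez and L.~Salmer\'on, {\em Tame and wild theorem for the category of filtered by standard modules}, arXiv:1706.07386.

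\bibitem{BeD} V.~Bekkert and Yu.~Drozd, {\em Tame-wild dichotomy for derived categories}, arXiv:math/0310352.

\bibitem{BC} D.~J.~Benson and J.~F.~Carlson, {\em Nilpotent elements in the Green ring}, J.\ Algebra 104 (1986), 329--350.

\bibitem{Brz} T.~Brzezi\'nski, {\em Curved differential graded algebras and corings}, arXiv preprint, January 2013.

\bibitem{BW} T.~Brzezi\'nski and R.~Wisbauer, {\em Corings and Comodules}, London Math.\ Soc.\ Lecture Note Ser.\ 309, Cambridge University Press, 2003.

\bibitem{CB1} W.~W.~Crawley-Boevey, {\em On tame algebras and bocses}, Proc.\ London Math.\ Soc.\ (3) 56 (1988), 451--483.

\bibitem{CB2} W.~W.~Crawley-Boevey, {\em Tame algebras and generic modules}, Proc.\ London Math.\ Soc.\ (3) 63 (1991), 241--265.

\bibitem{Dro} Yu.~A.~Drozd, {\em Tame and wild matrix problems}, Amer.\ Math.\ Soc.\ Transl.\ 128 (1986), 31--55.

\bibitem{DG} Yu.~A.~Drozd and G.-M.~Greuel, {\em Tame-wild dichotomy for Cohen--Macaulay modules}, Math.\ Ann.\ 294 (1992), 387--394.

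\bibitem{EG} L.~El Kaoutit and J.~G\'omez-Torrecillas, {\em Comatrix corings: Galois corings, descent theory, and a structure theorem for cosemisimple corings}, Math.\ Z.\ 244 (2003), 887--906.

\bibitem{Iov} M.~C.~Iovanov, {\em The tame-wild dichotomy conjecture for infinite dimensional algebras}, arXiv:1803.00173.

\bibitem{Pen} J.~A.~de la Pe\~na, {\em On the dimension of the module-varieties of tame and wild algebras}, Comm.\ Algebra 19 (1991), 1795--1807.

\bibitem{Roi} A.~V.~Roiter, {\em Matrix problems and representations of BOCS's}, in: Representation Theory I, Lecture Notes in Math.\ 831, Springer, 1980, 288--324.

\bibitem{Swe} M.~E.~Sweedler, {\em The predual theorem to the Jacobson--Bourbaki theorem}, Trans.\ Amer.\ Math.\ Soc.\ 213 (1975), 391--406.

\end{thebibliography}

\end{document}
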